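% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\nologo

\topmatter
\title A short construction of derived Hilbert schemes\endtitle
\endtopmatter

\document

\def\op{\operatorname}
\def\lra{\longrightarrow}

\heading Introduction\endheading

\noindent {\bf (0.1)}
Let $X\subset\Bbb P^n$ be a projective scheme over a field $\Bbb K$ of characteristic 0, and let $Hilb_h(X)$ be the Hilbert scheme of subschemes $Z\subset X$ with Hilbert polynomial $h$. Ciocan-Fontanine and Kapranov \cite{CK2} realize this scheme, which is usually singular, as the degree 0 truncation $\pi_0$ of a smooth dg-scheme whose tangent spaces record the deformation theory of $Z$. Their main theorem consists of two assertions (Theorems 4.2.4 and 4.3.4 of {\it loc. cit.}).

\vskip .2cm

\noindent $\bullet$ For each $m$ there is a dg-manifold $RHilb_h^{\leq m}(X)$, well defined up to $m$-quasiisomorphism, whose $\pi_0$ is $Hilb_h(X)$ and which satisfies
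$$H^iT^\bullet_{[Z]}RHilb_h^{\leq m}(X)=\op{Ext}^{i+1}_{\Cal O_Z}(\Bbb L^\bullet_{Z/X},\Cal O_Z),\quad 0\leq i\leq m.\leqno (0.1.1)$$

\noindent $\bullet$ For smooth $X$ there is a dg-manifold $RHilb_h^{LCI}(X)$ whose $\pi_0$ is the open subscheme $Hilb_h^{LCI}(X)$ of locally complete intersections and which satisfies
$$H^iT^\bullet_{[Z]}RHilb_h^{LCI}(X)=H^i(Z,N_{Z/X})\quad\text{for all } i.\leqno (0.1.2)$$

\noindent Here $\Bbb L^\bullet_{Z/X}$ is the cotangent complex and $N_{Z/X}$ is the normal bundle. (In Theorem 4.2.4 the superscript $i+1$ is misprinted as $i$; compare formulas (3.6.7) and (4.3.2) there.)

\vskip .3cm

\noindent {\bf (0.2)}
We give a short proof of both assertions and obtain somewhat more. For every projective $X$ we construct a single dg-manifold $RHilb_h(X)$ which satisfies (0.1.1) for all $Z$ and all $i$. Its underlying smooth variety is the Grassmannian in which Grothendieck embedded $Hilb_h(X)$. See Theorem 4.2.1.

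The idea is to build the moduli space together with a resolution of its universal family, one weight at a time. Let $A$ be the homogeneous coordinate ring of $X$. Start with the algebra $R=A$ over a point, fix $p\gg0$, and repeat the following step for $d=p,p+1,\dots$

\vskip .2cm

{\sl Pass to the Grassmannian of rank $h(d)$ quotients of the complex $R_d$, and adjoin free generators to $R$ which kill the tautological kernel $K_d$.}

\vskip .2cm

\noindent The step adds $\op{Hom}(K_d,R_d/K_d)$ to the tangent complex of the base. It adds the same space, shifted by one, to the complex of derivations of the resolution. So the two complexes stay isomorphic, and (0.1.1) follows.

\vskip .3cm

\noindent {\bf (0.3)}
Let us compare this with earlier approaches. In \cite{CK2} the Hilbert scheme is first identified with a scheme of ideals in the non-unital algebra $A_{[p,q]}$. That scheme is then derived by means of resolutions of operads, spaces of algebra structures and of homomorphisms, and the Harrison complex. Finally, the effect on Ext of truncating $A$ at both ends has to be controlled. Our construction needs neither of the first two steps, and of the third only a bound on the weights of generators remains.

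There is also a difference concerning (0.1.2). In \cite{CK2} it is read off from a single truncation $A_{[p,q]}$, although the comparison theorem proved there treats one cohomological degree at a time. The parallel stabilization claim for $Quot$ schemes in \cite{CK1} is now known to be wrong, see the introduction to \cite{BKS1}. The $Quot$ case was repaired by Borisov, Katzarkov and Sheshmani \cite{BKS2}, who pass to a limit with the help of invariant theory. We also pass to a limit, using the Poincar\'e lemma instead.

A second approach, due to Lurie \cite{Lu} and developed by Pridham \cite{Pr1} \cite{Pr2}, applies a representability theorem to a derived moduli functor. It gives a functorial description, which we do not seek here. However, it rests on the foundations of derived algebraic geometry, and it produces a derived scheme or stack rather than a dg-manifold. Apart from general sheaf theory, we use only Gotzmann's equations for the ordinary Hilbert scheme and the formal properties of the cotangent complex.

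Our dg-manifolds are new models. We prove the properties (0.1) for them directly and do not compare them with the models of \cite{CK2}. Nor do we revisit the relative version and its application to stable maps.

\vskip .3cm

\noindent {\bf (0.4)}
Several ingredients come from elsewhere. Grassmannians of complexes were studied in derived algebraic geometry by Jiang \cite{J}; we need only an elementary strict version. Killing cocycles is due to Tate \cite{T}, and describing deformations by derivations of a resolution goes back at least to Palamodov \cite{Pa}. Truncating the ideal instead of the ring follows Haiman and Sturmfels \cite{HS}. Lemma 1.2.2 is a standard Whitehead-type statement (cf. \cite{CK2}, Prop. 4.2.1), and the weight bound in Lemma 3.2.2 is the observation behind Lemma 4.1.5 of \cite{CK2}; both are proved here. The plan of making a tower affine over a fixed base and then replacing its limit by a model of finite type is that of \cite{BKS2}. Relative de Rham complexes of Jouanolou torsors are used as commutative models of derived sections in \cite{FHK}. What appears to be new is the tower described in (0.2) and the proof based on it.

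\vskip .3cm

\noindent {\bf (0.5)}
Section 1 fixes the language and introduces Grassmannians of dg-bundles. In Section 2 we construct the tower and find its $\pi_0$. In Section 3 we compute its tangent spaces, which proves (0.1.1). In Section 4 we pass to the limit and deduce (0.1.2).

\heading 1. Dg-manifolds and Grassmannians\endheading

\noindent {\bf (1.1) Conventions.}
All dg-algebras are graded commutative unital $\Bbb K$-algebras, with differential $\partial$ of degree $+1$. They are situated in degrees $\leq0$, except for the auxiliary algebras $\Cal E_q$ in Section 4. A second grading, called {\it weight}, is written as a subscript and does not affect signs. The graded symmetric algebra is denoted by $S$.

As in \cite{CK1}, a {\it dg-scheme} $M$ is a scheme $M^0$ with a quasicoherent sheaf of dg-algebras $\Cal O^\bullet_M$ such that $\Cal O^0_M=\Cal O_{M^0}$. It is a {\it dg-manifold} if $M^0$ is a smooth variety and, after forgetting $\partial$, the algebra $\Cal O_M^\bullet$ is locally free over $\Cal O_{M^0}$ with finitely many generators in each negative degree. We put $\pi_0M=\op{Spec}\underline H^0(\Cal O^\bullet_M)\subset M^0$. Morphisms from an ordinary scheme to $M$ are the same as morphisms to $\pi_0M$.

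A {\it point} $z$ of $M$ is a point of $\pi_0M$ with values in a field $\Bbb F\supset\Bbb K$. The tangent complex $T^\bullet_zM$ consists of the $\Bbb K$-derivations from the stalk $\Cal O^\bullet_{M,z}$ to $\Bbb F$. The fiber at $z$ of a dg-module $C$ is denoted by $C(z)$. An {\it $m$-quasiisomorphism} is a morphism which induces isomorphisms on $\pi_0$ and on $\underline H^{-i}(\Cal O^\bullet)$ for $i\leq m$.

\vskip .3cm

\noindent {\bf (1.2) Resolutions and cotangent complexes.}
A {\it quasi-free resolution} of a morphism of dg-algebras $\phi:\Lambda\to\Lambda'$ is a factorization $\Lambda\to F\to\Lambda'$ in which $F=\Lambda\otimes S(V)$ as a graded algebra and $F\to\Lambda'$ is a quasiisomorphism. The cotangent complex is $\Bbb L^\bullet_{\Lambda'/\Lambda}=\Omega^1_{F/\Lambda}\otimes_F\Lambda'$. We use its standard properties \cite{Q} \cite{I} \cite{Hi}:

\vskip .1cm

(i) It is independent of $F$ up to homotopy equivalence, which preserves weights when they are present.

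(ii) It is invariant under quasiisomorphisms, commutes with filtered direct limits, and has a transitivity triangle.

(iii) If $\Lambda$ is the stalk of a dg-manifold $M$ at $z$, then $\Bbb L^\bullet_{\Lambda/\Bbb K}\otimes_\Lambda\Bbb F$ is quasiisomorphic to the dual of $T^\bullet_zM$.

(iv) For a closed subscheme $Z\subset X$ we have $\Bbb L^\bullet_{Z/X}\simeq\Omega^1_{\Cal R/\Cal O_X}\otimes_{\Cal R}\Cal O_Z$, where $\Cal R$ is any locally quasi-free resolution of $\Cal O_X\to\Cal O_Z$.

\vskip .2cm

\noindent {\bf (1.2.1) Killing cocycles.}
Suppose that the cone of $\phi$ is acyclic in degrees $>-k$, where $k\geq1$. A cocycle of the cone in degree $-k$ is a pair $(a,b)\in\Lambda^{1-k}\oplus(\Lambda')^{-k}$ with $\partial a=0$ and $\phi(a)=\partial b$. Choose such pairs generating $H^{-k}$ of the cone over $\Lambda^0$. For each of them adjoin to $\Lambda$ a free generator $v$ of degree $-k$, with $\partial v=a$ and $\phi(v)=b$. The terms of the cone in degrees $\geq-k$ do not change, and its $H^{-k}$ becomes zero.

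Iterating, we get a quasi-free resolution with generators in degrees $\leq-k$. If $\phi$ is a surjection of ordinary Noetherian rings, finitely many generators in each degree suffice. If weights are present, the generators can be taken homogeneous.

\proclaim{(1.2.2) Lemma}
Let $f:M'\to M$ be a morphism of dg-manifolds such that $\pi_0f$ is an isomorphism. If $H^iT^\bullet_zM'\to H^iT^\bullet_{f(z)}M$ is bijective for all points $z$ and all $i\leq m+1$, then $f$ is an $m$-quasiisomorphism.
\endproclaim

\noindent {\sl Proof:}
Let $\Lambda\to\Lambda'$ be the map of stalks at an $\Bbb F$-point $z$. Suppose that its cone is not acyclic, and let $E$ be the highest nonzero cohomology of the cone, in degree $-k$. It is enough to show that $k\geq m+2$. Since $\pi_0f$ is an isomorphism, $k\geq1$ and $E$ is finitely generated over the local ring $H^0\Lambda=H^0\Lambda'$. By Nakayama's lemma, $E\otimes_{H^0\Lambda}\Bbb F\neq0$.

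Take a resolution $F=\Lambda\otimes S(V)$ with $V$ in degrees $\leq-k$. Then $E=H^{-k}(F/\Lambda)$. Since the tensor product is right exact and $S^{\geq2}V$ lies in degrees $<-k$, we have
$$E\otimes_{H^0\Lambda}\Bbb F=H^{-k}(\Bbb F\otimes S^{\geq1}V)=H^{-k}(\Bbb F\otimes V)=H^{-k}(\Bbb L^\bullet_{\Lambda'/\Lambda}\otimes_{\Lambda'}\Bbb F).$$
By (ii) and (iii), the last complex is the cone of the dual of the tangent map. By assumption it is acyclic in degrees $\geq-m-1$. Hence $k\geq m+2$.

\vskip .3cm

\noindent {\bf (1.3) The Grassmannian of a dg-bundle.}
By a {\it dg-bundle} on $M$ we mean a dg-module $C$ over $\Cal O^\bullet_M$ which, after forgetting $\partial$, locally has a finite basis of homogeneous elements of degrees $\leq0$. Its degree 0 component $C^0$ is a vector bundle on $M^0$. A {\it rank $r$ quotient} of $C$ is a quotient dg-module locally isomorphic to $(\Cal O^\bullet_M)^{\oplus r}$.

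\proclaim{(1.3.1) Proposition}
Let $C$ be a dg-bundle on a dg-manifold $M$.

(a) The functor taking a dg-scheme $g:Y\to M$ to the set of rank $r$ quotients of $g^*C$ is represented by a dg-manifold $Gr(r,C)$. Its underlying variety is the usual Grassmannian of rank $r$ quotients of $C^0$. In the tautological sequence $0\to K\to C\to Q\to0$ on $Gr(r,C)$, the kernel $K$ is a dg-bundle.

(b) If $z$ is a point of $Gr(r,C)$ over a point $y$ of $M$, there is an exact sequence of graded vector spaces
$$0\to\op{Hom}(K(z),Q(z))\to T^\bullet_zGr(r,C)\to T^\bullet_yM\to0.$$
A vector tangent to the fiber over $y$ corresponds to the derivative, along this vector, of the inclusion of $K$ into $C(y)$, taken modulo $K(z)$.
\endproclaim

\noindent {\sl Proof:}
We may assume that $C$ has a homogeneous basis $e_1,\dots,e_l$. As for the usual Grassmannian, the functor is covered by open subfunctors on which some $r$ basis elements of degree 0, say $e_1,\dots,e_r$, map to a basis of the quotient. Such a quotient is the same as $r$ morphisms of dg-modules $u_a:g^*C\to\Cal O^\bullet_Y$ with $u_a(e_b)=\delta_{ab}$ for $a,b\leq r$. So the subfunctor is represented by the dg-algebra
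$$S_{\Cal O^\bullet_M}(C^{\oplus r})\big/(u_{ab}-\delta_{ab})_{a,b\leq r}=\Cal O^\bullet_M[u_{aj}]_{a\leq r<j},$$
where $u_{aj}$ is the element $e_j$ of the $a$th summand. The ideal is preserved by $\partial$ because it is generated in degree 0. These charts glue to the required dg-manifold.

On a chart, $K$ has the basis $w_j=e_j-\sum_au_{aj}e_a$, $j>r$. A vector $\xi$ tangent to the fiber is given by arbitrary values $\xi(u_{aj})$, and the derivative of the inclusion along $\xi$ is $w_j\mapsto-\sum_a\xi(u_{aj})e_a$. This proves (a) and (b).

\heading 2. A tower of Grassmannians\endheading

\noindent {\bf (2.1) The ordinary Hilbert scheme.}
Let $A=\bigoplus A_d$ be the quotient of $\Bbb K[x_0,\dots,x_n]$ by the homogeneous ideal of $X$. We write $\Cal H=Hilb_h(X)$ and assume that it is not empty. Let $G_d$ be the Grassmannian of subspaces $I_d\subset A_d$ of codimension $h(d)$. We recall the classical description of $\Cal H$, due to Grothendieck and Gotzmann.

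\proclaim{(2.1.1) Theorem}
There is $p_0\geq1$ such that for all $d\geq p_0$:

(a) For each point $[Z]$ of $\Cal H$, the map $A_d\to H^0(Z,\Cal O_Z(d))$ is surjective and $H^j(Z,\Cal O_Z(d))=0$ for $j>0$. The kernels $I_d(Z)$ define a closed embedding $\Cal H\to G_d$.

(b) The image of $\Cal H$ in $G_d\times G_{d+1}$ is the closed subscheme defined by the condition $A_1I_d\subset I_{d+1}$.
\endproclaim

For $X=\Bbb P^n$ see \cite{Go} and \cite{HS}, \S4. The general case follows by taking $p_0$ also larger than the degrees of the equations of $X$. Indeed, a family of subschemes of $\Bbb P^n$ then lies in $X$ exactly when its degree $d$ equations include those of $X$.

Here and below, when dealing with an $\Bbb F$-point we extend scalars to $\Bbb F$ without changing the notation. The tower which we now construct commutes with such extensions.

\vskip .3cm

\noindent {\bf (2.2) The construction.}
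Fix $p\geq p_0$. For $d\geq p-1$ we define a dg-manifold $M_d$ and a sheaf $R^{(d)}$ of weight-graded dg-algebras over $\Cal O^\bullet_{M_d}\otimes A$, whose weight components are dg-bundles. Pullbacks along the projections $M_d\to M_{d-1}$ are omitted from the notation.

Put $M_{p-1}=\op{Spec}\Bbb K$ and $R^{(p-1)}=A$. For $d\geq p$, let $C_d$ be the weight $d$ component of $R^{(d-1)}$, and put
$$M_d=Gr(h(d),C_d).\leqno (2.2.1)$$
Let $0\to K_d\to C_d\to Q_d\to0$ be the tautological sequence on $M_d$. Give the shifted module $K_d[1]$ the weight $d$, write $sw$ for its element corresponding to $w\in K_d$, and put
$$R^{(d)}=R^{(d-1)}\otimes S(K_d[1]),\qquad\partial(sw)=w-s(\partial w).\leqno (2.2.2)$$
The tensor product and the symmetric algebra are taken over $\Cal O^\bullet_{M_d}$. The formula for $\partial$ is that of the cone of $K_d\to R^{(d-1)}$, so $\partial^2=0$. Since $K_d[1]$ is a dg-bundle of positive weight, the weight components of $R^{(d)}$ are again dg-bundles. Note that
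$$R^{(d)}_e=R^{(d-1)}_e\quad\text{for } e<d,\qquad R^{(d)}_d=\op{Cone}(K_d\to C_d).\leqno (2.2.3)$$

\vskip .2cm

\noindent {\bf (2.2.4) Example.}
We have $M_p=G_p$, and $R^{(p)}$ is the Koszul complex of the tautological subbundle $I_p\subset A_p$. If $p\geq2$, then $C_{p+1}=\{A_1\otimes I_p\to A_{p+1}\}$, and the structure sheaf of $M_{p+1}$ is the Koszul complex of the equations in Theorem 2.1.1(b).

\proclaim{(2.2.5) Proposition}
(a) $M_q^0=G_p\times\dots\times G_q$.

(b) $\pi_0M_q=\Cal H$ for all $q>p$.

(c) Let $z=[Z]$ be a point of $\Cal H$. Put
$$R=\bigcup_qR^{(q)}(z),\qquad B=A\Big/\bigoplus_{d\geq p}I_d(Z).$$
Then $R$ is a quasi-free resolution of $A\to B$, all of whose generators have weight $\geq p$.
\endproclaim

\noindent {\sl Proof:}
(a) All the adjoined generators have negative degree. Hence $C_d^0$ is the trivial bundle with fiber $A_d$.

(b) We claim that a morphism from an ordinary scheme $Y$ to $M_d$ is a $Y$-point $(I_p,\dots,I_d)$ of $M^0_d$ with $A_1I_e\subset I_{e+1}$ for $p\leq e<d$. This is clear for $d=p$. Given such a morphism $Y\to M_{d-1}$, the pullback of $C_d$ to $Y$ is a complex ending with the multiplication map
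$$\bigoplus_{p\leq e<d}A_{d-e}\otimes I_e\lra A_d\otimes\Cal O_Y,$$
whose image is $A_1I_{d-1}$. A rank $h(d)$ quotient of this complex is therefore a $Y$-point $I_d$ of $G_d$ containing $A_1I_{d-1}$. The claim follows by induction.

By Theorem 2.1.1(b), each pair $(I_e,I_{e+1})$ is a $Y$-point of $\Cal H$. Consecutive pairs give the same point, since $\Cal H$ embeds in each $G_e$. Conversely, every $Y$-point of $\Cal H$ gives such a chain.

(c) For $d<p$ we have $R_d=A_d=B_d$. For $d\geq p$, by (2.2.3), $R_d$ is the cone of the injection $K_d(z)\to C_d(z)$. So it is a resolution of $Q_d(z)=B_d$.

\heading 3. The tangent spaces\endheading

\noindent {\bf (3.1) The Kodaira-Spencer map.}
We keep the notation $z,R,B$ of Proposition 2.2.5(c). We write $\op{Der}_A$ for the complex of $A$-linear derivations which preserve the weight, and put
$$D=\op{Der}_A(R,B),\qquad D_q=\op{Der}_A(R^{(q)}(z),B)=\op{Der}_A(R,B/B_{>q}).$$
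The last equality holds because on either side a derivation is given by arbitrary values on the generators of weight $\leq q$.

\proclaim{(3.1.1) Proposition}
There are isomorphisms of complexes $\kappa_q:T^\bullet_zM_q\to D_q[1]$ which identify the tangent map of $M_q\to M_{q-1}$ with the restriction $D_q\to D_{q-1}$.
\endproclaim

\noindent {\sl Proof:}
We may assume that $z$ is a $\Bbb K$-point. Let $\Lambda_d=\Bbb K\oplus T_d^*$ be the quotient of $\Cal O^\bullet_{M_d,z}$ by the square of the ideal of $z$. Here $T^*_d$ is the finite-dimensional complex dual to $T^\bullet_zM_d$. For each $d$, lift a basis of $K_d(z)$, so as to identify the restriction of $K_d$ to $\Lambda_d$ with $\Lambda_d\otimes K_d(z)$ as a graded module.

These trivializations identify the restriction of $R^{(q)}$ to $\Lambda_q$ with $\Lambda_q\otimes R^{(q)}(z)$ as a graded algebra. Its differential has the form $\partial_0+\kappa$, where $\partial_0$ is the differential of the tensor product and $\kappa$ is a $\Lambda_q\otimes A$-linear derivation with values in $T^*_q\otimes R^{(q)}(z)$. Since $T^*_q$ has square zero, $\kappa^2=0$. So the equation $(\partial_0+\kappa)^2=0$ says that $\kappa$ is a 1-cocycle of
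$$T^*_q\otimes\op{Der}_A\bigl(R^{(q)}(z),R^{(q)}(z)\bigr).$$
Composing with $R^{(q)}(z)\to B$, we get a morphism of complexes $\kappa_q:T^\bullet_zM_q\to D_q[1]$.

The subalgebra $R^{(q-1)}$ and its trivialization are pulled back from $M_{q-1}$. Hence we have a commutative diagram of graded spaces with exact rows:
$$\matrix
0&\to&\op{Hom}(K_q(z),B_q)&\to&T^\bullet_zM_q&\to&T^\bullet_zM_{q-1}&\to&0\\
&&\big\downarrow&&\big\downarrow\kappa_q&&\big\downarrow\kappa_{q-1}&&\\
0&\to&\op{Hom}(K_q(z)[1],B_q)[1]&\to&D_q[1]&\to&D_{q-1}[1]&\to&0.
\endmatrix$$
The left arrow is obtained by differentiating $\partial(sw)=w-s(\partial w)$ along the fiber of $M_q\to M_{q-1}$ and projecting to $B_q$. The second term contributes nothing, since $K_q(z)[1]$ maps to zero in $B$. The first term contributes the derivative of the inclusion $K_q\to C_q$ modulo $K_q(z)$. By Proposition 1.3.1(b), the left arrow is thus the identity, up to the signs coming from the shifts. So $\kappa_q$ is an isomorphism by induction, starting from $q=p-1$, where both sides vanish.

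\vskip .3cm

\noindent {\bf (3.2) The cohomology of $D$ and $D_q$.}

\proclaim{(3.2.1) Lemma}
For all $i$ we have $H^i(D)=\op{Ext}^i_{\Cal O_Z}(\Bbb L^\bullet_{Z/X},\Cal O_Z)$.
\endproclaim

\noindent {\sl Proof:}
Let $\Cal R$ be the sheaf of dg-algebras on $X=\op{Proj}A$ associated to $R$. Localization is exact, so $\Cal R$ is a resolution of $\Cal O_Z$. On the open set $x_j\neq0$ it is freely generated by the elements $v/x_j^d$, where $v$ runs over the generators of $R$ and $d$ is the weight of $v$. By (1.2)(iv), $\Bbb L^\bullet_{Z/X}$ is represented by $\Cal L=\Omega^1_{\Cal R/\Cal O_X}\otimes_{\Cal R}\Cal O_Z$.

The complex $\Cal L$ is bounded above and has one direct summand $\Cal O_Z(-d)$ for each generator of weight $d$. All these weights are $\geq p$. So, by Theorem 2.1.1(a),
$$\op{Hom}(\Cal O_Z(-d),\Cal O_Z)=B_d,\qquad\op{Ext}^j_{\Cal O_Z}(\Cal O_Z(-d),\Cal O_Z)=0\quad (j>0).$$
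Since Ext takes direct sums in the first argument to products, $\op{RHom}(\Cal L,\Cal O_Z)=\op{Hom}^\bullet(\Cal L,\Cal O_Z)=D$.

\proclaim{(3.2.2) Lemma}
For each $m$ there is $q_0$, independent of $z$, such that $H^i(D)\to H^i(D_q)$ is bijective for all $i\leq m+1$ and $q\geq q_0$.
\endproclaim

\noindent {\sl Proof:}
Cover $\Cal H$ by finitely many affine open sets $U$. It is enough to treat one of them. The algebras $B$ for $z\in U$ are the fibers of a graded quotient $B_U$ of the Noetherian ring $\Cal O(U)\otimes A$, and the components of $B_U$ are projective $\Cal O(U)$-modules. By (1.2.1), $B_U$ has a quasi-free resolution $F_U$ over this ring with finitely many homogeneous generators in each degree. Let $q_0$ bound the weights of the generators of degrees $\geq-m-2$.

Since $F_U$ and $B_U$ are flat over $\Cal O(U)$, the fiber $F$ of $F_U$ at $z$ is a quasi-free resolution of $A\to B$. By (1.2)(i), the map $D\to D_q$ is identified on cohomology with
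$$\op{Der}_A(F,B)\lra\op{Der}_A(F,B/B_{>q}).$$
For $q\geq q_0$ this map is bijective on the terms of degree $\leq m+2$, hence on cohomology in degrees $\leq m+1$.

\vskip .3cm

\noindent {\bf (3.3) The truncated derived Hilbert scheme.}
We can now prove the first assertion of (0.1). A prime will mark the objects of the tower which starts at $p+1$ instead of $p$.

\proclaim{(3.3.1) Theorem}
Let $m\geq0$ and $p\geq p_0$. For all sufficiently large $q$:

(a) We have $\pi_0M_q=Hilb_h(X)$, and for every point $[Z]$
$$H^iT^\bullet_{[Z]}M_q=\op{Ext}^{i+1}_{\Cal O_Z}(\Bbb L^\bullet_{Z/X},\Cal O_Z),\quad0\leq i\leq m.$$

(b) The projection $M_{q+1}\to M_q$ is an $m$-quasiisomorphism.

(c) There is an $m$-quasiisomorphism $\alpha:M_q\to M'_q$, compatible with the projections.
\endproclaim

\noindent {\sl Proof:}
Part (a) is the combination of (2.2.5)(b), (3.1.1), (3.2.1) and (3.2.2). These identifications are compatible with the projections. So (b) follows from Lemma 1.2.2 and from (a) with $m+1$ in place of $m$.

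(c) We construct by induction morphisms $\alpha:M_d\to M'_d$ and embeddings of dg-algebras $\alpha^*(R')^{(d)}\subset R^{(d)}$, which are locally split as maps of graded modules. For $d=p$ we take the inclusion of $\Cal O_{G_p}\otimes A$. At the step $d>p$ we have a locally split embedding $\alpha^*C'_d\subset C_d$, which is an equality in degree 0. So $Q_d$ is also a quotient of $\alpha^*C'_d$, and this defines $\alpha$ on $M_d$. Then $\alpha^*K'_d\subset K_d$, with locally free quotient $C_d/\alpha^*C'_d$. This extends the embedding to the new generators.

For $q\geq p+2$ the map $\pi_0\alpha$ is the identity of $\Cal H$. In the proof of (3.1.1), choose trivializations of the $K_d$ extending those of the $\alpha^*K'_d$. Since $B'_d=B_d$ for $d>p$, the tangent map of $\alpha$ becomes the restriction of derivations $D_q\to D'_q$. By (3.2.2), in any fixed range of degrees and for large $q$, its effect on cohomology is that of $D\to D'$. In the proof of (3.2.1), the latter map is induced by the morphism $\Cal R'\to\Cal R$ between two resolutions of $\Cal O_Z$, so it is a quasiisomorphism. It remains to apply Lemma 1.2.2.

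\proclaim{(3.3.2) Definition}
$RHilb_h^{\leq m}(X)$ is any of the dg-manifolds $M_q$ with $p\geq p_0$ and $q$ as in Theorem 3.3.1.
\endproclaim

It satisfies (0.1.1) by part (a). By (b) and (c), it is independent of $p$ and $q$ up to $m$-quasiisomorphism.

\heading 4. The derived Hilbert scheme\endheading

\noindent {\bf (4.1) The limit of the tower.}
To treat all degrees at once we push the sheaves $\Cal O^\bullet_{M_q}$ forward along the projections $f_q:M^0_q\to G_p$ and take the direct limit. The functor $f_{q*}$ is not exact, so we first replace $\Cal O^\bullet_{M_q}$ by a commutative dg-algebra with acyclic terms.

Let $J_d$ be the variety of idempotent endomorphisms of $A_d$ with trace $h(d)$. It is affine. Taking the kernel gives a map $J_d\to G_d$, whose fiber over $I_d$ is the affine space of complements to $I_d$. This bundle of affine spaces is Zariski locally trivial. For $q>p$ consider
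$$\rho_q:G_p\times J_{p+1}\times\dots\times J_q\lra M^0_q.$$
Let $\Omega^\bullet_{\rho_q}$ be its relative de Rham complex, and put
$$\Cal E_q=\Cal O^\bullet_{M_q}\otimes_{\Cal O_{M^0_q}}\rho_{q*}\Omega^\bullet_{\rho_q}.$$
This is a quasicoherent sheaf of dg-algebras on $M_q^0$, which also has terms in positive degrees. Pullback of functions and forms makes the $f_{q*}\Cal E_q$ into a direct system of dg-algebras over $\Cal O_{G_p}$. Put
$$\Cal E=\tau_{\leq0}\varinjlim_qf_{q*}\Cal E_q,$$
where $\tau_{\leq0}$ denotes the subalgebra formed by the terms of negative degree and the cocycles of degree 0. Below, $|_{\Cal H}$ means the restriction of a sheaf to the topological subspace $\Cal H$.

\proclaim{(4.1.1) Lemma}
The sheaf $\Cal E$ is quasicoherent, its cohomology sheaves are coherent, and $\underline H^0(\Cal E)$ is the quotient $\Cal O_{\Cal H}$ of $\Cal O_{G_p}$. The natural morphisms of sheaves of dg-algebras
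$$\Cal E|_{\Cal H}\lra\tau_{\leq0}\varinjlim\Cal E_q|_{\Cal H}\longleftarrow\varinjlim\Cal O^\bullet_{M_q}|_{\Cal H}$$
are quasiisomorphisms.
\endproclaim

\noindent {\sl Proof:}
Quasicoherence is clear. By the Poincar\'e lemma for polynomial forms, $\Cal O_{M_q^0}\to\rho_{q*}\Omega^\bullet_{\rho_q}$ is locally a homotopy equivalence of complexes of $\Cal O_{M^0_q}$-modules. Hence $\Cal O^\bullet_{M_q}\to\Cal E_q$ is a quasiisomorphism, which settles the second arrow.

The terms of $\Cal E_q$ are direct images of quasicoherent sheaves under $\rho_q$. They are $f_{q*}$-acyclic, because both $\rho_q$ and $f_q\rho_q$ are affine morphisms. The cohomology sheaves of $\Cal E_q$ are $f_{q*}$-acyclic as well, because they are coherent sheaves on $\Cal H$, and $f_q$ restricts to a closed embedding of $\Cal H$. So the sheaves of coboundaries $\Cal B^i\subset\Cal E_q^i$ satisfy
$$R^jf_{q*}\Cal B^{i+1}=R^{j+1}f_{q*}\Cal B^i,\quad j\geq1.$$
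As $f_{q*}$ has finite cohomological dimension, the sheaves of coboundaries are acyclic, and then so are the sheaves of cocycles. Therefore
$$\underline H^i(f_{q*}\Cal E_q)=f_{q*}\underline H^i(\Cal E_q)=f_{q*}\underline H^i(\Cal O^\bullet_{M_q}).$$
This settles the first arrow and identifies $\underline H^0(\Cal E)$. For fixed $i$, the coherent sheaves on the right stabilize as $q\to\infty$, by Theorem 3.3.1(b). So $\underline H^i(\Cal E)$ is coherent.

\vskip .3cm

\noindent {\bf (4.2) A model of finite type.}

\proclaim{(4.2.1) Theorem}
Let $X$ be any projective scheme over $\Bbb K$ and let $p\geq p_0$. There is a dg-manifold $RHilb_h(X)$, with underlying variety $G_p$, such that $\pi_0RHilb_h(X)=Hilb_h(X)$ and
$$H^iT^\bullet_{[Z]}RHilb_h(X)=\op{Ext}^{i+1}_{\Cal O_Z}(\Bbb L^\bullet_{Z/X},\Cal O_Z)$$
for every point $[Z]$ and every $i\geq0$.
\endproclaim

\noindent {\sl Proof:}
We apply (1.2.1) to $\Cal P_0=\Cal O_{G_p}\to\Cal E$, using vector bundles of generators. The cone of this map is acyclic in degrees $\geq0$. Suppose that we have constructed $\Cal P_{k-1}\to\Cal E$, where $\Cal P_{k-1}$ has coherent terms and the cone is acyclic in degrees $>-k$.

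By Lemma 4.1.1, $\underline H^{-k}$ of the cone is coherent. The sheaf of cocycles of the cone in degree $-k$ is quasicoherent, so it is the union of its coherent subsheaves. One of these subsheaves maps onto $\underline H^{-k}$. Since $G_p$ is projective, that subsheaf is a quotient of a vector bundle $W_k$ of finite rank. Put $\Cal P_k=\Cal P_{k-1}\otimes S(W_k[k])$, with the differential and the map to $\Cal E$ given on $W_k$ as in (1.2.1). The new cone is acyclic in degrees $\geq-k$.

Let $\Cal P=\bigcup\Cal P_k$ and $RHilb_h(X)=(G_p,\Cal P)$. This is a dg-manifold, and $\Cal P\to\Cal E$ is a quasiisomorphism. In particular, its $\pi_0$ is $\Cal H$. By Lemma 4.1.1, the stalk of $\Cal P$ at $z=[Z]$ is connected with $\varinjlim\Cal O^\bullet_{M_q,z}$ by quasiisomorphisms of dg-algebras which induce the identity on $H^0=\Cal O_{\Cal H,z}$. Properties (ii) and (iii) of (1.2) now give
$$\bigl(H^iT^\bullet_zRHilb_h(X)\bigr)^*=\varinjlim_q\bigl(H^iT^\bullet_zM_q\bigr)^*.$$
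By (3.1.1) and (3.2.2), the system on the right stabilizes at the dual of $H^{i+1}(D)$. Lemma 3.2.1 completes the proof.

\vskip .2cm

Note that the sheaf of dg-algebras $\Cal P|_{\Cal H}$ is independent, up to a chain of quasiisomorphisms, of $p$ and of the bundles $W_k$. This follows from Lemma 4.1.1 and Theorem 3.3.1(c).

\vskip .3cm

\noindent {\bf (4.3) Locally complete intersections.}
Remove from $G_p$ the closed subset $\Cal H\setminus Hilb_h^{LCI}(X)$, and let $RHilb_h^{LCI}(X)$ be the restriction of $RHilb_h(X)$ to the remaining open set. We obtain the second assertion of (0.1).

\proclaim{(4.3.1) Corollary}
Let $X$ be smooth. Then $RHilb_h^{LCI}(X)$ is a dg-manifold whose $\pi_0$ is $Hilb_h^{LCI}(X)$, and for each of its points $[Z]$ and all $i$
$$H^iT^\bullet_{[Z]}RHilb_h^{LCI}(X)=H^i(Z,N_{Z/X}).$$
\endproclaim

\noindent {\sl Proof:}
For a locally complete intersection, $\Bbb L^\bullet_{Z/X}\simeq N^*_{Z/X}[1]$ with $N_{Z/X}$ locally free \cite{I}. So $\op{Ext}^{i+1}_{\Cal O_Z}(\Bbb L^\bullet_{Z/X},\Cal O_Z)=H^i(Z,N_{Z/X})$, and Theorem 4.2.1 applies.

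\vskip .2cm

\noindent {\bf (4.3.2) Example: spaces of maps.}
Let $C$ and $Y$ be projective schemes, with $Y$ smooth. The graphs of maps $f:C\to Y$ form an open subscheme $\op{Map}_h(C,Y)$ of $Hilb_h(C\times Y)$. Each graph is regularly embedded, with normal bundle $f^*TY$. Restricting $RHilb_h(C\times Y)$ as above, we get a dg-manifold with $\pi_0=\op{Map}_h(C,Y)$ and with $H^iT^\bullet_{[f]}=H^i(C,f^*TY)$ for all $i$. These are the properties of the derived space of maps stated in \cite{CK2}, (4.3.5).

\Refs
\widestnumber\key{BKS2}

\ref\key BKS1\by D. Borisov, L. Katzarkov, A. Sheshmani\paper Shifted symplectic structures on derived Quot-stacks I: Differential graded manifolds\paperinfo arXiv:1908.03021\endref

\ref\key BKS2\by D. Borisov, L. Katzarkov, A. Sheshmani\paper Shifted symplectic structures on derived Quot-stacks II: Derived Quot-schemes as dg manifolds\paperinfo arXiv:2312.02815\endref

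\ref\key CK1\by I. Ciocan-Fontanine, M. Kapranov\paper Derived Quot schemes\jour Ann. Sci. \'Ecole Norm. Sup.\vol 34\yr 2001\pages 403--440\endref

\ref\key CK2\by I. Ciocan-Fontanine, M. Kapranov\paper Derived Hilbert schemes\jour J. Amer. Math. Soc.\vol 15\yr 2002\pages 787--815\finalinfo Statement numbers refer to the preprint arXiv:math/0005155\endref

\ref\key FHK\by G. Faonte, B. Hennion, M. Kapranov\paper Higher Kac-Moody algebras and moduli spaces of $G$-bundles\paperinfo arXiv:1701.01368\endref

\ref\key Go\by G. Gotzmann\paper Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes\jour Math. Z.\vol 158\yr 1978\pages 61--70\endref

\ref\key HS\by M. Haiman, B. Sturmfels\paper Multigraded Hilbert schemes\jour J. Algebraic Geom.\vol 13\yr 2004\pages 725--769\endref

\ref\key Hi\by V. Hinich\paper Homological algebra of homotopy algebras\jour Comm. Algebra\vol 25\yr 1997\pages 3291--3323\endref

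\ref\key I\by L. Illusie\book Complexe cotangent et d\'eformations I\bookinfo Lecture Notes in Math. 239\publ Springer\yr 1971\endref

\ref\key J\by Q. Jiang\paper Derived Grassmannians and derived Schur functors\paperinfo arXiv:2212.10488\endref

\ref\key Lu\by J. Lurie\book Derived algebraic geometry\bookinfo Ph.D. thesis, MIT\yr 2004\endref

\ref\key Pa\by V. P. Palamodov\paper Deformations of complex spaces\jour Russian Math. Surveys\vol 31\yr 1976\pages 129--197\endref

\ref\key Pr1\by J. P. Pridham\paper Derived moduli of schemes and sheaves\paperinfo arXiv:1011.2742\endref

\ref\key Pr2\by J. P. Pridham\paper Constructing derived moduli stacks\paperinfo arXiv:1101.3300\endref

\ref\key Q\by D. Quillen\paper On the (co-)homology of commutative rings\jour Proc. Sympos. Pure Math.\vol 17\yr 1970\pages 65--87\endref

\ref\key T\by J. Tate\paper Homology of Noetherian rings and local rings\jour Illinois J. Math.\vol 1\yr 1957\pages 14--27\endref

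\endRefs

\enddocument
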